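\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\etal}{{et~al.}}
\newcommand{\len}[1]{\mathrm{len}(#1)}
\newcommand{\conv}[1]{\mathrm{conv}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\operatorname{avg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Approximating longest noncrossing cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two problems that ask for a long noncrossing traversal of $n$ points in the plane.

(i) {\em Longest noncrossing Hamiltonian cycle}: Find a simple polygon of maximum perimeter whose vertex set is the given point set. Dumitrescu and T\'oth (STACS 2010) described the approximation of this problem as wide open, and gave a guarantee with an additive error that grows with the size of the convex hull. We give the first constant-factor approximation, with ratio $2/(\pi+2)>0.388$. A simpler version returns the longest of three polygons and has ratio $\sqrt3/6$. Its analysis resembles the three-star argument, based on the Steiner ratio, that Biniaz introduced for long spanning trees.

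(ii) {\em Longest noncrossing Hamiltonian path}: Alon, Rajagopalan, and Suri (SoCG 1993) obtained the ratio $1/\pi$, and Dumitrescu and T\'oth raised it to $2/(\pi+1)\approx0.483$. We obtain $2/\pi-o(1)$, even against the longest path with crossings allowed. For that comparison the constant $2/\pi\approx0.637$ is optimal.
\end{abstract}

\section{Introduction}

Hamiltonian cycles and paths are among the most studied structures on planar point sets. A shortest one never crosses itself, because a crossing can be removed with a gain. A longest one usually has many crossings, and forbidding them changes the problem considerably. For example, a regular $n$-gon inscribed in the unit circle has a Hamiltonian cycle of length about $2n$, while its only noncrossing Hamiltonian cycle is shorter than $2\pi$.

Let $P$ be a set of $n$ points in the plane, no three of them collinear. The {\em longest noncrossing Hamiltonian cycle} (Max-NC-HC) problem asks for a simple polygon with vertex set $P$ and maximum perimeter. The {\em longest noncrossing Hamiltonian path} (Max-NC-HP) problem asks for a simple polygonal path with vertex set $P$ and maximum length.

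\subsection{Related work on the longest noncrossing cycle}

The question of approximating Max-NC-HC goes back to the survey of Bern and Eppstein \cite[p.~338]{Bern}; see \cite{DT}. Dumitrescu and T\'oth \cite{DT} gave the first guarantee. Their cycle has length at least $2/\pi$ times that of a longest (possibly crossing) cycle, minus $(h+2)/\pi$ times the perimeter of the convex hull, where $h$ is the number of hull vertices. This is strong when the hull has few vertices and the optimum is long, but in general it can be negative. To our knowledge no constant ratio was known for all inputs. The regular polygon shows that such a ratio cannot come from a comparison with the longest crossing cycle.

\subsection{Related work on the longest noncrossing path}

Alon, Rajagopalan, and Suri \cite{Alon} introduced the method of projecting onto a line and averaging over all directions. They obtained the ratio $2/\pi$ for noncrossing matchings and $1/\pi$ for Max-NC-HP. Dumitrescu and T\'oth \cite{DT} improved the latter to $2/(\pi+1)$, which is the best ratio we know of. Their ratio approaches $2/\pi$ on inputs whose hull perimeter is negligible compared to the optimum. Aloupis \etal~\cite{Aloupis} constructed arbitrarily large point sets on which the longest path, or the longest cycle, is itself noncrossing.

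\subsection{Our contributions and approach}

We prove the following two theorems. Running times refer to the real RAM.

\begin{theorem}\label{cycle-thr}
A $\frac{2}{\pi+2}$-approximation for the longest noncrossing Hamiltonian cycle can be found in polynomial time. A $\frac{\sqrt3}{6}$-approximation can be found in $O(n\log^2 n)$ time.
\end{theorem}

\begin{theorem}\label{path-thr}
In $O(n\log^3 n)$ time one can find a noncrossing Hamiltonian path whose length is at least $\frac2\pi-O(\frac1{\log n})$ times that of a longest (possibly crossing) Hamiltonian path. The constant $\frac 2\pi$ cannot be increased.
\end{theorem}

Our proof of the ratio $\sqrt3/6$ resembles an argument of Biniaz \cite{Biniaz} for long spanning trees. Wherever a point $p$ lies, its total distance to three fixed points is at least $\sqrt3/2$ times the length of their minimum spanning tree; this is the Steiner ratio for three points. Hence three stars are long in total, although nothing is known about any one of them.

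We use three cycles that zigzag across three lines whose normals make angles of $120^\circ$. The positions of the lines are forced by a counting condition, so we again need an inequality that holds for all positions. Lemma~\ref{helper} is such an inequality. It is a projected counterpart of the Steiner bound, with the same constant, and it gives the ratio $\sqrt3/6$. Most of the work goes into closing a zigzag into a simple polygon without losing length.

Rotating the three lines improves the ratio to $1/\pi$. The bottleneck is then the set of optimal edges that join the hull to the interior. As in \cite{Cabello,Biniaz}, we make further use of the fact that the optimum is noncrossing, and we capture those edges with a second family of cycles. Theorem~\ref{path-thr} uses similar zigzags, modified so that both endpoints are close to the line.

\section{Preliminaries for the algorithms}

We write $|pq|$ for the distance between $p$ and $q$, $\len{G}$ for the total edge length of a geometric graph $G$, and $a_+$ for $\max\{a,0\}$. A {\em direction} is a unit vector $u$. We only use directions for which the numbers $\ip pu$, $p\in P$, are distinct; ties can be broken by an infinitesimal rotation. Once $u$ is fixed, we choose coordinates with $x(p)=\ip pu$. The {\em projected length} of $G$ is the sum of $|x(p)-x(q)|$ over its edges $pq$, and is at most $\len G$. For every vector $v$, averaging over all directions gives
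\begin{equation}\label{average}
\avg_u |\ip vu|=\frac2\pi|v|\qquad\text{and}\qquad \avg_u\ip vu_+=\frac1\pi|v|.
\end{equation}

\paragraph{Bridges.} A vertical line $\ell$ splits $P$ into {\em left} and {\em right} points; a point on $\ell$ counts as right. A set $S\subseteq P$ is {\em two-sided} if it has points of both kinds. Its {\em top bridge} is the edge of its upper hull that joins a left point to a right point, and its {\em top line} is the line through this edge. A point is {\em above} $S$ if it lies above the top line. The terms {\em bottom bridge}, {\em bottom line}, and {\em below} are symmetric. An {\em apex} of $S$ is a common endpoint of the two bridges.

\begin{observation}\label{bridges}
Let $S$ be two-sided. The following statements, and their bottom versions, hold.
\begin{enumerate}
\item[(a)] A point $z\notin S$ is above $S$ if and only if it is an endpoint of the top bridge of $S\cup\{z\}$.
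\item[(b)] Let $z$ be above $S$. If $q\in S$ is on the same side as $z$, or is not on the top bridge of $S$, then $z$ is above $S\setminus\{q\}$, provided that this set is two-sided.
\item[(c)] A point is an apex if and only if it is the only vertex of $\conv S$ on its side. Thus there is at most one apex when $|S|\geqslant3$. Moreover, an apex of $S\setminus\{q\}$ on the side opposite to $q$ is also an apex of $S$.
\end{enumerate}
\end{observation}

These statements hold because a hull vertex or a hull edge survives the deletion of other points. For the first case of (b), apply this to the top bridge of $S\cup\{z\}$. Building alternating paths from bridges is an idea of Abellanas \etal~\cite{Abellanas}. With the dynamic hull structure of Overmars and van Leeuwen \cite{Overmars}, one can delete a point, or find a bridge or a hull neighbor, in $O(\log^2n)$ time.

\section{Maximum noncrossing Hamiltonian cycle}

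This section proves Theorem~\ref{cycle-thr}. Let $I$ be the set of {\em interior} points of $P$, those that are not vertices of $\conv P$. We assume that $I\neq\emptyset$, since otherwise the hull is the only solution.

\paragraph{Algorithm.} For a direction $u$ we define below a {\em zigzag cycle} $Z_u$ and a {\em notched cycle} $N_u$. They depend on $u$ only through the order of $P$ along $u$, and there are $O(n^2)$ such orders. The algorithm builds both cycles for every order and returns the longest cycle found. The fast version builds only $Z_u$, for three directions at angles of $120^\circ$.

\subsection{The zigzag cycle}

Fix $u$. For $p\in P$ let
\[d(p)=|\{q\in P: x(q)>x(p)\}|-|\{q\in I: x(q)<x(p)\}|.\]
The {\em pivot} $m$ is the leftmost point with $d(m)\leqslant1$. From one point to the next, $d$ drops by $1$ after a hull vertex and by $2$ after an interior point. It equals $n-1$ at the first point and is at most $1$ at the second-to-last point. Hence $m$ is neither first nor last, and $d(m)\in\{0,1\}$. Moreover, $d(m)=0$ only if the predecessor of $m$ is interior.

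Let $\ell$ be the vertical line through $m$, put $t=x(m)$, and let $[x_{\min},x_{\max}]$ be the projection of $\conv P$. Define
\begin{equation}\label{phi}
\Phi(u)=2(t-x_{\min})+2\sum_{p\in I}(t-x(p))_+ +2\sum_{p\in P}(x(p)-t)_+ .
\end{equation}
We call $u$ {\em regular} if at least two hull vertices are right points. Recall that $m$ is a right point.

The next lemma grows a path from both of its ends, as in \cite{DT}. Here the two ends are prescribed, and they may compete for an apex. The pivot is used to decide which end goes first.

\begin{lemma}\label{zigzag}
If $u$ is regular, then a noncrossing Hamiltonian cycle $Z_u$ of projected length $\Phi(u)$ can be computed in $O(n\log^2n)$ time.
\end{lemma}

\begin{proof}
Let $s^+$ and $s^-$ be the left endpoints of the top and bottom bridges of $P$; they may coincide. Let $S$ consist of all right points and all interior left points. We build a {\em top path} from $s^+$ to $m$ and a {\em bottom path} from $s^-$ to $m$. Together they visit every other point of $S$ once, their edges do not cross, and every edge meets $\ell$. We get $Z_u$ by adding the hull chain from $s^+$ to $s^-$ on the left of $\ell$, which no edge can cross. This chain and the left parts of the first edges of the two paths have projected length $2(t-x_{\min})$. Every $p\in S$ contributes another $2|x(p)-t|$. The total is $\Phi(u)$.

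Place $m$ at the origin, and put $\sigma(p)=y(p)/|x(p)|$ for $p\notin\ell$. We use two facts. First, a segment $pq$ with endpoints strictly on opposite sides of $\ell$ passes above $m$ if and only if $\sigma(p)+\sigma(q)>0$. Second, let $q^+,q^-\neq m$ be distinct endpoints, on the same side, of the top and bottom bridges of a set that contains $m$. Then $\sigma(q^+)>\sigma(q^-)$, because the hull vertices appear in angular order around $m$.

Let $z^+$ and $z^-$ be the current {\em ends} of the two paths, initially $s^+$ and $s^-$. The {\em target} $q^+$ of $z^+$ is the endpoint of the top bridge of $S$ on the side opposite to $z^+$. The target $q^-$ of $z^-$ is defined by the bottom bridge. To {\em move} an end, we join it to its target, which becomes the new end and is deleted from $S$. The pivot is never deleted. Until a path reaches $m$ we have
\begin{equation}\label{count}
|\{\text{right points of }S\setminus\{m\}\}|-|\{\text{left points of }S\}|=d(m)-(\text{number of right ends}).
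\end{equation}
Initially $S$ has a left point. Otherwise \eqref{count} would leave at most two right points, both on the hull by regularity, and $I$ would be empty.

Call a move {\em safe} if afterwards the ends are on different sides or satisfy $\sigma(z^+)\geqslant\sigma(z^-)$. We use three invariants.
\begin{enumerate}
\item[(I1)] $z^+$ is above $S$ and $z^-$ is below $S$.
\item[(I2)] If the ends are on the same side, then $\sigma(z^+)\geqslant\sigma(z^-)$, and $S$ has no apex on the other side.
\item[(I3)] If the ends are on different sides and $S$ has an apex, then the move to that apex is safe.
\end{enumerate}
They hold initially, since regularity excludes a right apex. By Observation~\ref{bridges}(a), an end that has just moved satisfies (I1).

\medskip\noindent{\em Phase 1.} While $m$ is not a vertex of $\conv S$, we apply one of two rules.

{\em Rule 1: the ends are on different sides.} If $S$ has an apex, we make the move to it, which is safe by (I3). Otherwise we make any safe move. One exists: (I1) gives
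\[\sigma(z^+)+\sigma(q^+)>0>\sigma(z^-)+\sigma(q^-),\]
so $\sigma(q^+)>\sigma(z^-)$ or $\sigma(z^+)>\sigma(q^-)$. The deleted point is on the side of the end that did not move, so (I1) is preserved by Observation~\ref{bridges}(b). There was no apex on the other side, and Observation~\ref{bridges}(c) shows that there still is none. Thus (I2) holds. This rule only needs that $|S|\geqslant3$ and that neither target is $m$.

{\em Rule 2: the ends are on the same side.} By (I2) the targets are distinct, so $\sigma(q^+)>\sigma(q^-)$. If $S$ has an apex $a$ with $\sigma(z^-)>\sigma(a)$, we move $z^-$. Otherwise we move $z^+$. The deleted point is not on the bridge of the other end, so (I1) is preserved. To check (I3), suppose that the new set has an apex. If it is on the side of the deleted point, then it is the unused target, and moving to it is safe because $\sigma(q^+)>\sigma(q^-)$. Otherwise it is an apex $a$ of the old set. If $z^-$ moved, then the old ends satisfied $\sigma(z^+)\geqslant\sigma(z^-)>\sigma(a)$. If $z^+$ moved, then $\sigma(a)>\sigma(z^-)$. In both cases the move to $a$ is safe.

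After each move of this phase $S\setminus\{m\}$ has at least two points, so by \eqref{count} it has a left point.

\medskip\noindent{\em Phase 2.} Now $m$ is a vertex of $\conv S$, by symmetry on the upper hull. Since $m$ is the leftmost right point, it is on the top bridge from now on. It is on the bottom bridge only when $S$ has no other right point.

We first bring $z^+$ to the left. Suppose that $z^+$ is right and $z^-$ is left. Then Phase 1 made a move, so $|S|\geqslant3$, and by \eqref{count} there is a right point other than $m$ in $S$. Neither target is $m$, and we apply Rule 1 once more. Now either $z^+$ is left or both ends are right. In the latter case we move $z^+$. This move is safe, and it preserves (I1) because there is no left apex. Then we join $z^+$ to $m$, which completes the top path.

We continue by moving $z^-$ as long as $S$ has a left point. Equation \eqref{count} remains valid, with the top path counted as a left end. Thus $m$ is not the target of $z^-$ while $S$ has a left point.

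Just before the last left point $s$ is deleted, by either path, \eqref{count} shows that $S$ is $\{s,m\}$ or $\{s,m,a\}$ for some right point $a$. In the first case the bottom path finishes with the edge $z^-m$. In the second case it finishes with $z^-a$ and $am$. There, the last bridges were $sm$ on top and $sa$ at the bottom, and $z^-$ either equals $s$ or lies below the line $sa$.

\medskip\noindent{\em No crossings.} Each top edge $zq$, with new endpoint $q$, has a {\em shield}: a nonvertical line through $q$ that has $z$ on or above it and the current set $S$ on or below it. Bottom edges have symmetric shields. Indeed, by (I1) we may take the line of the corresponding bridge, or of the last such bridge if $S$ has no left point. For $am$ we take its own line. Since $m\in S$, top edges meet $\ell$ at or above $m$, and bottom edges meet $\ell$ at or below $m$.

Suppose that an edge $e$ is crossed by a later edge $f=z'q'$, where $q'$ is the new endpoint. We assume that $e$ is a top edge, as the other case is symmetric. If $z'$ was in $S$ when $e$ was drawn, then the shield of $e$ separates the two edges. So $z'$ was the end of the bottom path at that time, and $f$ is a bottom edge. In particular, the crossing is not on $\ell$.

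Let $c=f\cap\ell$. Both $c$ and $q'$ are on or below the shield of $e$, so the crossing lies on $cz'$. All points of this segment off $\ell$ have $\sigma\leqslant\sigma(z')$. On this side of $\ell$, the edge $e$ has an endpoint $p\ne m$, and all its points have $\sigma\geqslant\sigma(p)$. The points $p$ and $z'$ were the two ends just before or just after $e$ was drawn. All moves up to the completion of the top path were safe, so $\sigma(p)\geqslant\sigma(z')$. Hence the line $mz'$ separates the two pieces, a contradiction.

Each move takes one deletion and a constant number of bridge queries, which gives the running time.
\end{proof}

When $u$ is not regular, the opposite direction can take its place.

\begin{lemma}\label{opposite}
The pivot $m'$ of $-u$ satisfies $x(m')\leqslant x(m)$. If $u$ is not regular, then $-u$ is regular and $\Phi(-u)\geqslant\Phi(u)$.
\end{lemma}

\begin{proof}
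Let $d'$ be the function $d$ for $-u$. Then $d(p)+d'(p)$ is the number of hull vertices other than $p$. Every $p$ with $x(p)>t$ has $d(p)\leqslant0$, and so $d'(p)\geqslant2$. This proves the first claim.

Suppose that $u$ is not regular. Then $m$ is interior, so $d'(m)\geqslant2$ and $t':=x(m')<t$. Let $n_L(\xi)$ and $n_R(\xi)$ count the points of $P$ with $x<\xi$ and with $x>\xi$. Let $i_L(\xi)$ and $i_R(\xi)$ be the same counts for $I$. We have $d(m)=1+i_R(t)-i_L(t)\geqslant0$.

If $-u$ is not regular either, then $m'$ is interior and $d'(m')=1+i_L(t')-i_R(t')\geqslant0$. The sum $d(m)+d'(m')$ equals $-2k$, where $k$ is the number of interior points strictly between $m'$ and $m$. Thus $k=0$ and $d(m)=0$. The predecessor of $m$ is then interior, so it is $m'$. This leaves only two hull vertices, which is impossible.

Finally,
\[\frac{\Phi(u)}2=\int_{x_{\min}}^{t}(1+i_L)+\int_t^{x_{\max}}n_R,\qquad
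\frac{\Phi(-u)}2=\int_{x_{\min}}^{t'}n_L+\int_{t'}^{x_{\max}}(1+i_R).\]
On $(x_{\min},t')$ we have $n_L\geqslant1+i_L$. On $(t,x_{\max})$ we have $1+i_R=n_R$. For $t'<\xi<t$ we have $i_R(\xi)\geqslant 1+i_R(t)\geqslant i_L(t)\geqslant i_L(\xi)$. Hence $\Phi(-u)\geqslant\Phi(u)$.
\end{proof}

For a direction $u$ that is not regular we put $Z_u=Z_{-u}$. Then $\len{Z_u}\geqslant\Phi(u)$ for every $u$.

\subsection{The notched cycle}

Let $hh'$ be a hull edge, with its endpoints in either order, and let $r\in I$. Let $\Delta$ be the triangle $hh'r$. The {\em notch} $(h,h',r)$ is the closure of $\Delta\setminus\conv{(P\cap\Delta)\setminus\{h\}}$. It is a simple polygon with no point of $P$ in its interior, and its only convex vertices are $h$, $h'$, and $r$.

We call $hh'$ the {\em base} of the notch and $r$ its {\em tip}. The rest of its boundary is the {\em rim}, which consists of $hr$ and a chain from $r$ to $h'$. The {\em gain} of the notch is the length of the rim minus $|hh'|$. Two notches are {\em compatible} if they have no common point other than a hull vertex. A notch {\em points toward} $u$ if $r$ is the rightmost vertex of $\Delta$.

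To define $N_u$, we take a family of pairwise compatible notches that point toward $u$ and have maximum total gain. On the boundary of $\conv P$ we replace each base by its rim. This gives a simple polygon $Q$ that contains the unused points of $P$ in its interior. The reflex vertices of $Q$ are exactly the tips, and each lies to the right of both its neighbors. We then insert the unused points into $Q$.

The next two lemmas carry out these steps. The first is in the spirit of the dynamic program of Keil \etal~\cite{Keil} for outerstring graphs.

\begin{lemma}\label{dp}
Among the notches that point toward $u$, a pairwise compatible family of maximum total gain can be found in $O(n^6)$ time.
\end{lemma}

\begin{proof}
Traverse the hull once, starting from its rightmost vertex, and order the notches by their bases. Let $B$ lie strictly between $A$ and $C$, in either order, and let $B$ be compatible with both. We claim that if the tip of $A$ is to the left of the tip $r$ of $B$, then $A$ and $C$ are compatible.

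Let $K$ be the part of $\conv P$ with $x\leqslant x(r)$. A curve through the interior of $B$, from the midpoint of its base to $r$, splits $K$ in two parts. It separates the hull vertices in $K$ that precede the midpoint from those that follow it. Both $A$ and $C$ avoid the curve. The notch $A$ is contained in $K$, so it lies in one part. The leftmost point of any component of $C\cap K$ is a convex vertex of $C$ other than the tip, and hence an endpoint of the base of $C$. So $C\cap K$ lies in the other part, and the claim follows.

Add a first and a last dummy notch, compatible with all notches and with tips at $x=+\infty$. For $A$ before $C$, call $B$ {\em eligible} if it lies strictly between them, is compatible with both, and has its tip to the left of both their tips. Let $F(A,C)$ be the largest gain of a compatible family of eligible notches. Then
\[F(A,C)=\max_{B\text{ eligible}}\ \big(F(A,B)+\mathrm{gain}(B)+F(B,C)\big),\]
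where an empty maximum is $0$. For ``$\leqslant$'', split an optimal family at the notch with the rightmost tip. For ``$\geqslant$'', the claim shows that the two subfamilies and $B$ form a compatible family of eligible notches.

The answer is the value of $F$ at the two dummies. There are $O(n^2)$ notches, and each pair takes $O(n^2)$ time, both for testing compatibility and for evaluating $F$.
\end{proof}

\begin{lemma}\label{insert}
Let $Q$ be a simple polygon with vertices in $P$ that contains all of $P$. Suppose that every reflex vertex of $Q$ lies to the right of both its neighbors. Then a noncrossing Hamiltonian cycle of length at least $\len Q$ can be found in $O(n^2)$ time.
\end{lemma}

\begin{proof}
We use the standard convex partition of $Q$. At each reflex vertex in turn, extend one incident edge until it hits the boundary or an earlier extension. All extensions run to the right. By general position, they contain no point of $P$ except where they start.

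We show that every cell has a whole edge of $Q$ on its boundary. Let $g$ be the leftmost vertex of the cell. Two segments (edges or extensions) leave $g$ to the right. This does not happen at a reflex vertex, nor at a point where an extension stops. So $g$ is a convex vertex of $Q$ whose two edges go to the right. Let $gp$ be the one that ends first. Let $T$ be the open triangle bounded by the two edges and the vertical line through $p$.

Any edge or extension that meets $T$ has its left endpoint in $T$, and this endpoint is a vertex of $Q$. Suppose that $T$ contains a vertex of $Q$, and let $z$ be the leftmost one. Both edges at $z$ go to the right, and the part of $T$ to the left of $z$ is inside $Q$. So $z$ is a reflex vertex to the left of its neighbors, a contradiction. Therefore $T$ lies in the cell, and $gp$ lies on its boundary.

Different cells get different edges $gp$. In each cell, replace $gp$ by the path that starts at $g$, visits the points $q\in P$ inside the cell in decreasing order of $\angle pgq$, and ends at $p$. These paths are simple, lie in different cells, and are at least as long as the edges they replace.
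\end{proof}

\paragraph{Running time.} Each order along $u$ takes $O(n^6)$ time, so the algorithm takes $O(n^8)$ time. By Lemma~\ref{zigzag}, the fast version takes $O(n\log^2n)$ time.

\subsection{Analysis of the approximation ratio}

Let $C^*$ be a longest noncrossing Hamiltonian cycle. We recall some standard properties of simple polygons. The cycle $C^*$ visits the hull vertices in their cyclic order. In particular, an edge of $C^*$ between two hull vertices is a hull edge. A hull edge that is not in $C^*$ is a {\em lid}. Each lid, together with the subpath of $C^*$ that joins its endpoints through interior points, bounds a simple polygon called a {\em pocket}. Two pockets can meet only at a hull vertex.

For $k\in\{0,1,2\}$, let $E_k$ be the set of edges of $C^*$ with exactly $k$ interior endpoints, and let $L_k$ be their total length. An edge of $E_1$ is always written as $pq$ with $p\in I$. Let $\Lambda$ be the total length of the lids. For a hull edge $e$, let $\lambda_e(u)$ be the length of the part of its projection that lies to the left of the pivot of $u$.

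\begin{lemma}\label{charge}
For every direction $u$,
\[\len{Z_u}\geqslant\sum_{pq\in E_0\cup E_2}|\ip{q-p}u|+\sum_{pq\in E_1}\ip{q-p}u_+ +\sum_{\text{lids }e}\lambda_e(u).\]
\end{lemma}

\begin{proof}
We distribute $\Phi(u)$, as given by \eqref{phi}. Its first term is the sum of $\lambda_e(u)$ over all hull edges $e$, and we give $\lambda_e(u)$ to $e$. Every point splits its own terms equally between its two edges in $C^*$. An edge $pq\in E_2$ receives $|x(p)-t|+|x(q)-t|\geqslant|x(q)-x(p)|$. An edge $pq\in E_1$ receives at least
\[(t-x(p))_+ +(x(q)-t)_+\geqslant(x(q)-x(p))_+ .\]
An edge $e\in E_0$ receives from its endpoints at least the length of its projection to the right of $t$, and $\lambda_e(u)$ pays for the rest.
\end{proof}

The first two sums do not depend on the position of the pivot. The next lemma adds them over three directions, and plays the role that the Steiner ratio has in \cite{Biniaz}.

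\begin{lemma}\label{helper}
If the directions $u_1,u_2,u_3$ make angles of $120^\circ$, then
\[\len{Z_{u_1}}+\len{Z_{u_2}}+\len{Z_{u_3}}\geqslant\frac{\sqrt3}2\cdot\len{C^*}.\]
\end{lemma}

\begin{proof}
For any vector $v$, the three numbers $\ip v{u_i}$ sum to zero. Hence $\sum_i\ip v{u_i}_+\geqslant\max_i|\ip v{u_i}|$. One of the six vectors $\pm u_i$ is within $30^\circ$ of $v$, so this maximum is at least $\frac{\sqrt3}2|v|$. Apply this to each edge of $C^*$ in Lemma~\ref{charge}.
\end{proof}

The longest of these three cycles is a $\frac{\sqrt3}6$-approximation, which proves the second statement of Theorem~\ref{cycle-thr}. For the first statement we average over all directions, as in \cite{Alon}.

\begin{lemma}\label{avg-zigzag}
$\pi\cdot\avg_u\len{Z_u}\geqslant 2L_0+L_1+2L_2+\Lambda$.
\end{lemma}

\begin{proof}
By the first claim of Lemma~\ref{opposite}, every lid $e=pq$ satisfies $\lambda_e(u)+\lambda_e(-u)\geqslant|\ip{q-p}u|$. Thus $\avg_u\lambda_e(u)\geqslant|pq|/\pi$. Now average Lemma~\ref{charge} using \eqref{average}.
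\end{proof}

In this bound $L_1$ has only half the weight of $L_0$ and $L_2$. The notched cycles supply the other half.

\begin{lemma}\label{avg-notch}
$2\cdot\avg_u\len{N_u}\geqslant L_1-\Lambda$.
\end{lemma}

\begin{proof}
Each pocket has exactly two edges of $E_1$, and each edge of $E_1$ belongs to one pocket. Consider a pocket with lid $hh'$, and let $hr$ be the longer of these two edges. We first show that the notch $(h,h',r)$ lies in the pocket.

Near $h$, the pocket coincides with the triangle $\Delta=hh'r$. So no edge of $C^*$ incident to $h$ enters the interior of $\Delta$. No other edge crosses $hr$ or $hh'$. Its intersection with $\Delta$, if any, therefore has its endpoints in $P\setminus\{h\}$ or on $rh'$, and lies in $\conv{(P\cap\Delta)\setminus\{h\}}$. Thus the interior of the notch avoids the boundary of the pocket, and the notch lies in the pocket. It follows that the notches chosen for different pockets are compatible.

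Put $b=|hh'|$, $\gamma=\angle hrh'$, and $g=|hr|+|rh'|-b$. The gain of the notch is at least $g$, and $g\geqslant2|hr|-2b$ by the triangle inequality. The law of sines gives $|hr|+|rh'|\leqslant b/\sin(\gamma/2)\leqslant\pi b/\gamma$, and so $g\gamma/\pi\leqslant b$. The notch points toward a fraction $(\pi-\gamma)/(2\pi)$ of all directions.

For each $u$, the length of $N_u$ is at least the hull perimeter plus the gains of the chosen notches that point toward $u$. The perimeter is at least $\Lambda$. Summing over the pockets, we get
\[2\cdot\avg_u\len{N_u}\geqslant2\Lambda+\sum g\Big(1-\frac\gamma\pi\Big)\geqslant2\Lambda+\sum\big(2|hr|-3b\big)\geqslant L_1-\Lambda.\qedhere\]
\end{proof}

The cycle $C$ returned by the algorithm is at least as long as every $Z_u$ and every $N_u$. Adding Lemmas~\ref{avg-zigzag} and~\ref{avg-notch} gives
\[(\pi+2)\cdot\len C\geqslant2(L_0+L_1+L_2)=2\cdot\len{C^*},\]
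and Theorem~\ref{cycle-thr} follows.

\section{Maximum noncrossing Hamiltonian path}

This section proves Theorem~\ref{path-thr}. We may assume that $n\geqslant40$.

Fix a direction $u$. Let $\ell$ now be a vertical line that avoids $P$ and has $\lfloor n/2\rfloor$ points on its left, and translate so that $\ell$ is the line $x=0$. Put $W=\sum_{p\in P}|x(p)|$. Every Hamiltonian path has projected length at most $2W$. A path that alternates across $\ell$ attains $2W$, minus the distances from its two endpoints to $\ell$. This is the additive loss in \cite{DT}, and it can be a constant fraction of $W$.

\paragraph{Algorithm approach.} We give up alternation near the two ends of the path, so that both endpoints can be placed close to $\ell$. We do this for $\lceil\log n\rceil$ equally spaced directions and return the longest path.

\medskip
Let $w_1\geqslant\dots\geqslant w_n$ be the numbers $|x(p)|$. Choose $j\leqslant J=\lfloor n/20\rfloor$ so that $jw_j$ is smallest. Then $W\geqslant jw_j\sum_{i=1}^J 1/i$. Pick $\tau\in(w_j,2w_j)$ such that the lines $x=\pm\tau$ avoid $P$. We have
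\begin{equation}\label{threshold}
j\tau=O(W/\log n).
\end{equation}
Call $p$ {\em far} if $|x(p)|>\tau$, and {\em near} otherwise. There are fewer than $j$ far points. Call an edge {\em good} unless it joins two far points on the same side of $\ell$. Every good edge $pq$ satisfies
\begin{equation}\label{good}
|x(p)-x(q)|\geqslant|x(p)|+|x(q)|-2\tau .
\end{equation}

\begin{lemma}\label{half}
Let $S\subseteq P$ have at least $4j$ points on each side of $\ell$, and let the two numbers differ by at most $3$. Let $z$ be an endpoint of a bridge of $S$. Then $S$ has a noncrossing Hamiltonian path from $z$ to a near point, in which every edge is good and all but at most $8j+3$ edges cross $\ell$.
\end{lemma}

\begin{proof}
Assume that $z$ is on the top bridge. We grow the path from $z$. Let $p$ be its current end, and let $R$ consist of $p$ and the unvisited points. The point $p$ will always be a vertex of $\conv R$.

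We use two kinds of steps. A {\em hull step} goes to a neighbor of $p$ on $\conv R$. A {\em bridge step} over a vertical line applies when $p$ is an endpoint of the top (or bottom) bridge of $R$ over that line. It goes to the endpoint, on the side opposite to $p$, of the top (or bottom) bridge of $R\setminus\{p\}$, so it can be repeated. If $p$ is the only point of $R$ on its side, the step follows the bridge of $R$ instead. Every step meets $\conv{R\setminus\{p\}}$ only at its new endpoint. Hence the path is noncrossing. There are four stages.

{\em Stage 1.} Take bridge steps over $\ell$ until one side of $R$ has exactly $4j$ points. Then $|R|\leqslant8j+4$, so at most $8j+3$ edges remain to be drawn. By symmetry assume that $p$ is now a left point. The set $R$ has more than $3j$ near right points.

{\em Stage 2.} Suppose that $R$ has a far left point. Take hull steps leftwards along the upper hull until $p$ is an endpoint of the top bridge over $x=-\tau$. No step is needed if $p$ is far, and otherwise these steps visit only near left points. Then take bridge steps over $x=-\tau$ until $p$ is the only far left point of $R$. If $R$ has no far left point, simply walk along the upper hull to the leftmost point. In both cases $p$ is now the leftmost point of $R$. This stage uses fewer than $j$ right points, so more than $2j$ near right points are still unvisited.

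{\em Stage 3.} Suppose that $R$ has a far right point. The upper and lower hulls of $R$ share only $p$ and the rightmost point, which is far. So one of them avoids more than $j$ of the near right points. Walk along that hull until $p$ is the left endpoint of its bridge over $x=\tau$. Then take bridge steps over $x=\tau$ until all far points are visited and $p$ is near. There are enough near points for this, since fewer than $j$ points are far.

{\em Stage 4.} Visit the remaining points, all of which are near, by hull steps.

The path ends at a near point. Each hull step has a near endpoint. Each bridge step crosses one of the lines $x=0$ and $x=\pm\tau$. Therefore all edges are good.
\end{proof}

\begin{lemma}\label{whole}
A noncrossing Hamiltonian path of $P$ with projected length at least $2W-O(W/\log n)$ can be computed in $O(n\log^2n)$ time.
\end{lemma}

\begin{proof}
Ignore at most one point on each side of $\ell$, so that both sides have odd size. A ham-sandwich line bisects both sides, and can be found in linear time \cite{Megiddo}. It passes through one left point $a$ and one right point $b$. Let $U$ and $D$ be the sets of all points of $P$ strictly above and strictly below this line. Each of them has at least $n/4-2\geqslant4j$ points on each side of $\ell$, and the two numbers differ by at most $2$.

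The bottom line of $U$ meets $\ell$ above the segment $ab$, so some $z\in\{a,b\}$ is below $U$. By Observation~\ref{bridges}(a), $z$ is on the bottom bridge of $U\cup\{z\}$. It is also on the top bridge of $D\cup\{a,b\}$. Apply Lemma~\ref{half} to both sets. Their convex hulls meet only at $z$, so the two paths form a noncrossing Hamiltonian path of $P$.

Both endpoints are near. Hence the sum of $|x(p)|+|x(q)|$ over the edges $pq$ is at least $2W-2\tau$. An edge that crosses $\ell$ has projected length exactly $|x(p)|+|x(q)|$. The other edges, at most $16j+6$ in number, satisfy \eqref{good}. So the projected length is at least $2W-O(j\tau)$, and \eqref{threshold} gives the bound. The construction uses sorting and $O(n)$ hull operations.
\end{proof}

Let $H^*$ be a longest Hamiltonian path, with crossings allowed. For each direction, the path of Lemma~\ref{whole} has length at least $1-O(1/\log n)$ times the projected length of $H^*$. Over $k$ equally spaced directions, the mean of $|\ip vu|$ is a Riemann sum for \eqref{average}, and is at least $(2/\pi-O(1/k))|v|$. With $k=\lceil\log n\rceil$, the longest of our paths has length at least $(2/\pi-O(1/\log n))\cdot\len{H^*}$.

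\paragraph{Tightness.} We use the familiar example of a regular $n$-gon inscribed in the unit circle. Here $\len{H^*}=(2-o(1))n$. In a noncrossing Hamiltonian path, every prefix and every suffix consists of consecutive vertices of the polygon. So the $i$th edge has length at most $2\sin(\pi i/n)$, and the path has length at most $2\cot(\pi/2n)<4n/\pi$. Hence no constant larger than $2/\pi$ is possible, and Theorem~\ref{path-thr} is proved.

\paragraph{Remark.} Inputs of bounded size can be solved by exhaustive search. Thus, for each fixed $\varepsilon>0$, Max-NC-HP has a polynomial-time $(2/\pi-\varepsilon)$-approximation on all inputs.

\section{Conclusions}

We do not expect the ratio $2/(\pi+2)$ for cycles to be optimal. Our notched cycles discard about half of the notches, because Lemma~\ref{insert} needs all tips to point the same way. An insertion procedure that keeps more of them would improve the ratio. For paths, a ratio above $2/\pi$ would require a comparison with the noncrossing optimum. We leave open whether either problem has a polynomial-time approximation scheme.

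\begin{thebibliography}{10}

\bibitem{Abellanas} M.~Abellanas, J.~Garc\'ia, G.~Hern\'andez, M.~Noy, and P.~Ramos. Bipartite embeddings of trees in the plane. {\em Discrete Applied Mathematics}, 93:141--148, 1999.

\bibitem{Alon} N.~Alon, S.~Rajagopalan, and S.~Suri. Long non-crossing configurations in the plane. {\em Fundamenta Informaticae}, 22:385--394, 1995. Also in SoCG 1993.

\bibitem{Aloupis} G.~Aloupis, A.~Biniaz, P.~Bose, J.-L.~De~Carufel, D.~Eppstein, A.~Maheshwari, S.~Odak, M.~Smid, C.~D.~T\'oth, and P.~Valtr. Noncrossing longest paths and cycles. In {\em Graph Drawing and Network Visualization}, 2024. arXiv:2410.05580.

\bibitem{Bern} M.~Bern and D.~Eppstein. Approximation algorithms for geometric problems. In {\em Approximation Algorithms for NP-hard Problems}, pages 296--345. PWS, 1997.

\bibitem{Biniaz} A.~Biniaz. Improved approximation ratios for two Euclidean maximum spanning tree problems. arXiv:2010.03870, 2020.

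\bibitem{Cabello} S.~Cabello \etal\ A better approximation for longest noncrossing spanning trees. In {\em European Workshop on Computational Geometry}, 2020.

\bibitem{DT} A.~Dumitrescu and C.~D.~T\'oth. Long non-crossing configurations in the plane. In {\em STACS}, pages 311--322, 2010. arXiv:0909.4094.

\bibitem{Keil} J.~M.~Keil, J.~S.~B.~Mitchell, D.~Pradhan, and M.~Vatshelle. An algorithm for the maximum weight independent set problem on outerstring graphs. {\em Computational Geometry}, 60:19--25, 2017.

\bibitem{Megiddo} N.~Megiddo. Partitioning with two lines in the plane. {\em Journal of Algorithms}, 6:430--433, 1985.

\bibitem{Overmars} M.~H.~Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. {\em Journal of Computer and System Sciences}, 23:166--204, 1981.

\end{thebibliography}
\end{document}
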